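\documentclass{amsart}

\usepackage{amssymb} \usepackage{amsfonts} \usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calS}{\mathcal{S}}

\title{Kirby calculus through hyperbolic links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that two hyperbolic framed links in $S^3$ presenting the same 3-manifold have a common blow-up, which is reached from each of them through hyperbolic links by blow-ups with at most five strands. In contrast, no finite set of local moves connects the algebraically split $\pm1$-framed presentations of a homology sphere within that class.
\end{abstract}

\maketitle

A link in $S^3$ is \emph{hyperbolic} if its complement carries a complete hyperbolic metric of finite volume. It is \emph{framed} if an integer is attached to each component, and in that case it \emph{presents} the closed oriented 3-manifold obtained by surgery along it. We consider links up to isotopy and manifolds up to orientation-preserving diffeomorphism.

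An \emph{$n$-disc} for a framed link $L$ is an embedded disc $D\subset S^3$ that meets $L$ transversely in $n$ interior points and nowhere else, equipped with a sign $\varepsilon=\pm1$. The \emph{blow-up} $L^D$ is constructed by giving the $n$ strands that cross $D$ a full twist of sign $\varepsilon$, and adding $\partial D$ as a new component with framing $\varepsilon$. The framing of an old component $K$ increases by $\varepsilon\,\mathrm{lk}(K,\partial D)^2$. We say that the blow-up has $n$ \emph{strands}, and that it is \emph{null} if $\partial D$ has linking number zero with every component of $L$. The inverse move is a \emph{blow-down}. The link $L^D$ presents the same manifold as $L$, and depends only on $L$, $\partial D$ and $\varepsilon$.

A blow-up takes place in a thin neighborhood of its disc. If $\calD$ is a finite family of disjoint discs, we may therefore blow them up in any order, without changing their numbers of strands, and we always get the same link $L^\calD$. The twists identify the complement of $L^\calD$ with the complement of $L\cup\partial\calD$. In particular, $L^\calD$ is hyperbolic if and only if $L\cup\partial\calD$ is.

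Every closed connected oriented 3-manifold is presented by some framed link \cite{Li, Wa}. Building on Kirby's theorem \cite{Ki}, Fenn and Rourke \cite{FR} proved that two presentations of the same manifold are related by blow-ups and blow-downs. Martelli \cite[Corollary 2]{Ma} then proved that those with at most five strands are enough, so that finitely many local moves generate the whole calculus.

One often wants to work with a restricted class of links, and it is natural to ask whether a finite calculus survives the restriction. We answer this question for two classes: the hyperbolic links, and the algebraically split $\pm1$-framed links of Habiro's refined calculus \cite{Ha}. The answer is positive for the first and negative for the second. To our knowledge neither case was known.

The hyperbolic case matters whenever a quantity is defined only in the presence of a hyperbolic structure. For instance, Belin, Collier, Eberhardt, Liska and Post \cite[Appendix C.2]{BCELP} observe that in Virasoro TQFT a Kirby move is meaningful only if it avoids non-hyperbolic manifolds. Hyperbolic links are abundant by the work of Myers \cite{My}. Some local modifications that preserve hyperbolicity were found by Adams, Meeks and Ramos \cite{AMR}, and related connectivity problems for closed manifolds were studied by Hoffman and Walsh \cite{HW}. However, the sequences of moves furnished by \cite{Ki, FR, Ma} create split unknots, meridians and parallel components, all of which destroy hyperbolicity. We show that one never needs to leave the hyperbolic links, and that all the blow-ups can be done before the blow-downs.

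\begin{teo}\label{main:teo}
Let $L$ and $L'$ be hyperbolic framed links presenting the same 3-manifold. There is a framed link that is obtained from each of $L$ and $L'$ by a sequence of blow-ups with at most five strands, such that every link in the two sequences is hyperbolic.
\end{teo}

Volume decreases strictly under Dehn filling \cite[Theorem 6.5.6]{Th}. So on the way from $L$ to $L'$ the volume first increases at every step, and then decreases at every step. We do not claim that the new components are isotopic to geodesics.

We need two lemmas. The first one is a matter of general position.

\begin{lemma}\label{disjoint:lemma}
Let $\calD$ and $\calE$ be two finite families of discs for $L$, each consisting of disjoint discs. There is an ambient isotopy preserving $L$ that moves $\calD$ off $\calE$.
\end{lemma}
\begin{proof}
Choose in the interior of each disc a tree containing its intersection points with $L$. After a small isotopy of $\calD$ preserving $L$, the trees of $\calD$ are disjoint from those of $\calE$: we first slide the intersection points apart along $L$, and then put the edges in general position.

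A disc can be shrunk inside itself into an arbitrarily small neighborhood of its tree, by an ambient isotopy that fixes $L$ and is supported near the disc. We thus get diffeomorphisms $f$ and $g$ of $S^3$, isotopic to the identity through diffeomorphisms that preserve $L$, such that $f(\calD)$ and $g(\calE)$ are disjoint. Then $g^{-1}f$ moves $\calD$ off $\calE$.
\end{proof}

Such an isotopy does not affect the numbers of strands, the linking numbers with $L$, or the isotopy class of $L^\calD$.

The second lemma says that a single circle around two strands makes a whole family of links hyperbolic at once. Following Myers, a compact connected orientable 3-manifold with non-empty boundary is \emph{excellent} if it is irreducible, boundary-irreducible, not a ball, and every properly embedded incompressible surface of zero Euler characteristic in it is boundary-parallel. We use the following results.
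\begin{enumerate}
\item[(M1)] Let $Z$ be a compact connected orientable 3-manifold with no spheres in its boundary. Every properly embedded arc in $Z$ is homotopic, relative to its endpoints, to a properly embedded arc with excellent exterior \cite[Theorem 1.1]{My}.
\item[(M2)] Let $X$ be obtained by cutting a compact connected orientable 3-manifold $Y$ along a properly embedded two-sided surface $P$, and let $P^\pm\subset\partial X$ be the two copies of $P$. Suppose that $X$ is excellent, that $P^+\cup P^-$ and the closure of its complement in $\partial X$ are incompressible in $X$, and that every component of $P$ has negative Euler characteristic. Then $Y$ is excellent \cite[Lemma 2.1]{My}.
\item[(T1)] A link in $S^3$ with excellent exterior is hyperbolic \cite{Th2}.
\item[(T2)] On each cusp of a finite-volume orientable hyperbolic 3-manifold there is a finite set of slopes, such that filling any of the cusps along slopes outside these sets yields a finite-volume hyperbolic manifold \cite[Theorem 5.8.2]{Th}.
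\end{enumerate}
The idea of combining (T2) with twists along an annulus is taken from Osoinach \cite{Os}.

\begin{lemma}\label{key:lemma}
Let $L$ be a non-empty link and $\calD=\{D_1,\ldots,D_r\}$ a possibly empty family of disjoint discs for $L$, each with at least two strands. There is a null 2-disc $C$ for $L$, disjoint from $\calD$, such that
$$L\cup\partial C\cup\partial\calS$$
is hyperbolic for every subfamily $\calS\subset\calD$.
\end{lemma}
\begin{proof}
Enlarge each $D_j$ slightly by attaching a thin annulus $A_j$ to its boundary, disjoint from $L$, from the other discs and from the other annuli. We write $\partial A_j=u_j\cup v_j$ with $u_j=\partial D_j$, and set $U=\bigcup u_j$ and $V=\bigcup v_j$.

We start by making one large link hyperbolic. Let $Z$ be the exterior of $L\cup\calD\cup V$. A regular neighborhood of this set is a regular neighborhood of a graph, and each of its components contains a component of $L$ or of $V$. Hence $Z$ is connected and there are no spheres in $\partial Z$.

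Fix a component $K$ of $L$. By (M1) there is an arc in $Z$ with excellent exterior $X$, whose endpoints lie on the tube around $K$, away from the discs. Prolong it radially to an arc $b$ with both endpoints on $K$. Thicken $b$ to a narrow disc $C_0$ that crosses $K$ transversely at the two endpoints of $b$ and is otherwise disjoint from $L\cup\calD\cup V$. After adding a half twist to this narrow disc if necessary, the two intersections have opposite signs, so $C_0$ is a null 2-disc. The exterior of $L\cup\calD\cup C_0\cup V$ is $X$.

Let $Y$ be the exterior of the link
$$J=L\cup\partial C_0\cup U\cup V.$$
The discs $C_0,D_1,\ldots,D_r$ intersect $Y$ in a surface $P$, and by cutting $Y$ along $P$ we get $X$. An $n$-disc contributes a component of Euler characteristic $1-n<0$. The closure of $\partial X\setminus(P^+\cup P^-)$ consists of annuli and tori. Since none of these pieces of $\partial X$ is a disc, each of them is $\pi_1$-injective in $\partial X$, and hence in $X$. By (M2) and (T1) the link $J$ is hyperbolic.

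We now twist $C_0$ along the annuli. Choose thin disjoint solid tori $S^1\times B$ around the annuli $A_j$, disjoint from $L$, where $S^1=\mathbb R/\mathbb Z$ and $B$ is a 2-disc. We arrange that
$$A_j=S^1\times[p,q],\qquad u_j=S^1\times\{p\},\qquad v_j=S^1\times\{q\}$$
for a segment $[p,q]$ in the interior of $B$, and that $\calD$ meets this solid torus in $S^1\times\rho$, where $\rho$ is a segment from $p$ to $\partial B$ that leaves $p$ in the direction opposite to $q$. Take a thin bigon around $[p,q]$ with vertices $p$ and $q$. Let $\theta\colon B\setminus\{p,q\}\to S^1$ be a smooth map that vanishes outside the bigon and winds once around $S^1$ as we cross the bigon from one side to the other. The maps
$$(z,x)\longmapsto (z+\theta(x),x)$$
on the various solid tori extend by the identity to a diffeomorphism $h$ of $S^3\setminus(U\cup V)$. It fixes a neighborhood of $L$ and the interior of every $D_j$ pointwise. Therefore $C_m=h^m(C_0)$ is again a null 2-disc for $L$, disjoint from $\calD$ and $V$, for every integer $m$.

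The map $h^m$ identifies the complement of $J$ with the complement of $L\cup\partial C_m\cup U\cup V$. Let $\mu$ be the meridian of a component of $U\cup V$, and $\lambda$ its longitude in the direction of the factor $S^1$. Since $\theta$ has degree $\pm1$ around both $p$ and $q$, we have $h^{-m}(\mu)=\mu\pm m\lambda$.

Now let $\calS\subset\calD$. The link $L\cup\partial C_m\cup\partial\calS$ is obtained from $L\cup\partial C_m\cup U\cup V$ by erasing $V$ and some components of $U$. Its complement is thus obtained from the complement of $J$ by filling the corresponding cusps along the slopes $\mu\pm m\lambda$. If $m$ is large, these slopes avoid the finite sets of (T2) on all the cusps of $U\cup V$. The disc $C=C_m$ then works for every $\calS$.
\end{proof}

In particular, every non-empty framed link becomes hyperbolic after one null blow-up with two strands. We can now prove the theorem.

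\begin{proof}[Proof of Theorem \ref{main:teo}]
We prove the following more general statement, which gives the theorem when combined with Martelli's result for $k=5$.

\begin{itemize}
\item[$(*)$] \emph{Let $k\geqslant3$. If two hyperbolic framed links $L$ and $L'$ are related by blow-ups and blow-downs with at most $k$ strands, then they have a common blow-up that is reached from each of them through hyperbolic links, by blow-ups with at most $k$ strands. If the given moves are all null, so are the new ones.}
\end{itemize}

We first reorder the given moves, ignoring hyperbolicity. A blow-down followed by a blow-up has the form
$$G^D\longleftarrow G\longrightarrow G^E$$
for some framed link $G$, where the arrows denote blow-ups. By Lemma \ref{disjoint:lemma} we may suppose that $D$ and $E$ are disjoint, and replace these two moves with
$$G^D\longrightarrow G^{\{D,E\}}\longleftarrow G^E.$$
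This preserves the numbers of strands and the property of being null. Each replacement lowers the number of pairs of moves in which a blow-down precedes a blow-up. So after finitely many replacements we get two sequences of blow-ups
$$L=L_0\to L_1\to\cdots\to L_s=F,\qquad L'=L'_0\to L'_1\to\cdots\to L'_t=F.$$
All these links are non-empty, because $L$ and $L'$ are.

We may suppose that every blow-up here has at least two strands. Indeed, if a disc has $0$ or $1$ strands, we push a finger of its interior across the link. This does not change the boundary of the disc, and hence the blow-up, and the new disc has $2$ or $3\leqslant k$ strands.

Next we construct by induction a family $\calC_i$ of disjoint null 2-discs for $L_i$, such that $L_i^{\calC_i}$ is reached from $L$ through hyperbolic links by blow-ups with at most $k$ strands. We take $\calC_0$ to be empty. Suppose that $\calC_i$ is given and write $L_{i+1}=L_i^D$. By Lemma \ref{disjoint:lemma} we may assume that $D$ is disjoint from $\calC_i$. Apply Lemma \ref{key:lemma} to $L_i$ and the family $\calC_i\cup\{D\}$, and give the resulting disc $C$ any sign. Then
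$$L_i^{\calC_i}\longrightarrow L_i^{\calC_i\cup\{C\}}\longrightarrow L_i^{\calC_i\cup\{C,D\}}=L_{i+1}^{\calC_i\cup\{C\}}$$
are two blow-ups between hyperbolic links. We set $\calC_{i+1}=\calC_i\cup\{C\}$, which is a family of null 2-discs for $L_{i+1}$ since it is disjoint from $D$.

We do the same for the second sequence. We end up with two families $\calC$ and $\calC'$ of null 2-discs for $F$, such that $F^{\calC}$ is reached from $L$ and $F^{\calC'}$ is reached from $L'$ in the required way. Make the two families disjoint by Lemma \ref{disjoint:lemma}, and let $C$ be the disc furnished by Lemma \ref{key:lemma} for $F$ and $\calC\cup\calC'$.

Starting from $F^\calC$, we blow up $C$ and then the discs of $\calC'$ one at a time. Starting from $F^{\calC'}$, we blow up $C$ and then the discs of $\calC$ one at a time. All the links that appear are hyperbolic, and both sequences end at $F^{\calC\cup\calC'\cup\{C\}}$. Apart from the moves of the two reordered sequences, we have used only null blow-ups with two strands. This proves $(*)$.
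\end{proof}

As a consequence, a function on hyperbolic framed links that is preserved by the blow-ups with at most five strands between such links depends only on the presented manifold. It defines an invariant of all closed connected oriented 3-manifolds, since each of them has a hyperbolic presentation by Lemma \ref{key:lemma}.

The statement $(*)$ is false for $k=2$. If $G^D$ is hyperbolic then $D$ has at least two strands, for otherwise the exterior would contain an essential disc or annulus. A blow-up with exactly two strands preserves the parity of the sum of the framings plus the number of components. This parity is even for the unknot with framing $1$, and odd for the Hopf link with framings $2$ and $1$, which is its blow-up along a 1-disc. By applying Lemma \ref{key:lemma} to these two links, we get two hyperbolic links that are related by moves with at most two strands, but not through hyperbolic links.

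If we give up the monotonicity, hyperbolicity costs only a constant factor in the number of moves and two additional components.

\begin{cor}
Let $L_0,\ldots,L_\ell$, with $\ell\geqslant1$, be non-empty framed links with at most $c$ components, each obtained from the previous one by a blow-up or blow-down with at most $k\geqslant3$ strands. If $L_0$ and $L_\ell$ are hyperbolic, they are connected by $5\ell-2$ such moves through hyperbolic links with at most $c+2$ components.
\end{cor}
\begin{proof}
As above, we may suppose that every move has at least two strands. Apply Lemma \ref{key:lemma} to the smaller of the links $L_{i-1},L_i$ and to the disc of the $i$-th move. We get a 2-disc $C_i$ for both links, such that $L_{i-1}^{C_i}$ and $L_i^{C_i}$ are hyperbolic and related by one move.

For $0<i<\ell$, make the discs $C_i$ and $C_{i+1}$ for $L_i$ disjoint, and apply Lemma \ref{key:lemma} to them. We get a disc $C$ and four moves between hyperbolic links:
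$$L_i^{C_i}\longrightarrow L_i^{\{C_i,C\}}\longleftarrow L_i^{C}\longrightarrow L_i^{\{C,C_{i+1}\}}\longleftarrow L_i^{C_{i+1}}.$$
Together with $L_0\to L_0^{C_1}$ and $L_\ell\to L_\ell^{C_\ell}$, this makes $\ell+4(\ell-1)+2$ moves.
\end{proof}

We now turn to the second class of links. A framed link is \emph{admissible} if all its linking numbers are zero and all its framings are $\pm1$. Admissible links present integral homology spheres, and every integral homology sphere arises in this way. The null blow-ups and blow-downs of admissible links are called \emph{Hoste moves}. Habiro \cite{Ha} proved Hoste's conjecture that they connect any two admissible presentations of the same manifold. Applying $(*)$ to such a sequence of moves, with $k$ large, we get the following.

\begin{cor}\label{Hoste:cor}
Two hyperbolic admissible links presenting the same homology sphere have a common blow-up, which is reached from each of them by Hoste moves through hyperbolic admissible links.
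\end{cor}

Here we have given no bound on the number of strands, and in fact there is none. We prove this for arbitrary local moves. By a \emph{local move} we mean a pair $T,T'$ of framed tangles in a 3-ball $B$ with the same ends, such that surgery along their closed components gives the same result. That is, the two surgered balls are related by a diffeomorphism that is the identity on $\partial B$ and sends the framed arcs of $T$ to those of $T'$. The move is applied to a link that meets a copy of $B$ in $T$ by replacing $T$ with $T'$, or conversely. The blow-up with a given sign and a given number of strands is a local move.

\begin{teo}\label{no:teo}
Fix an integral homology sphere $N$ and a finite set of local moves. There are two hyperbolic admissible links presenting $N$ that cannot be connected by these moves through admissible links.
\end{teo}
\begin{proof}
Let $K_1,K_2,K_3$ be disjoint oriented knots in a homology sphere, with pairwise linking numbers zero. Each of them has a Seifert surface disjoint from the other two knots. The algebraic number of triple points of the three surfaces is the \emph{triple linking number} $\tau(K_1,K_2,K_3)$. It does not depend on the surfaces, being the triple cup product on the manifold obtained by 0-surgery. In $S^3$ it agrees up to sign with Milnor's invariant $\bar\mu_{123}$, see \cite{Mi, Co}. We need three properties.
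\begin{enumerate}
\item[(a)] If $K_1$ lies in a ball disjoint from $K_2\cup K_3$, then $\tau=0$. Indeed we can take the first surface inside the ball and the other two outside.
\item[(b)] If the three knots are components of an admissible link, then $\tau$ is unchanged by surgery along any set of other components. Indeed the three surfaces can be chosen disjoint from those components.
\item[(c)] In $S^3$, if $K_3$ is freely homotopic in the complement of $K_1\cup K_2$ to the commutator of a meridian of $K_1$ and a meridian of $K_2$, then $\tau=\pm1$. This follows from Milnor's definition.
\end{enumerate}
Say that a set of components of an admissible link is \emph{entangled} if $\tau\neq0$ for any three of them.

We first show that $r$ null blow-ups can add an entangled set of $r$ components to any admissible link. Suppose that $K_1,\ldots,K_j$ have already been added and are entangled, and let $x_1,\ldots,x_j$ be their meridians. Choose a knot $u$ in the complement of the current link that represents the product of the commutators $[x_a,x_b]$ over all $a<b$. After changing some crossings of $u$ with itself, we may suppose that $u$ is unknotted. It has linking number zero with every component, and (c) gives $\tau(K_a,K_b,u)=\pm1$ for all $a<b$.

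Blow up along a disc bounded by $u$. The triple linking numbers among the old components do not change, by (b). Those that involve $u$ do not change either: the twist identifies the exteriors of $K_a\cup K_b\cup u$ before and after the move, and it sends Seifert surfaces to Seifert surfaces because the linking numbers vanish. So we have an entangled set of $j+1$ components.

Now let $k\geqslant1$ bound the number of components, arcs and circles together, of every tangle in our finite set of moves. By Lemma \ref{key:lemma} there is a hyperbolic admissible link $L$ presenting $N$. Pick $r\geqslant k+2$ larger than the number of components of $L$. Add an entangled set of $r$ components to $L$ as above, and then make the result hyperbolic with one more null blow-up. We get a hyperbolic admissible link $L'$ presenting $N$. By (b) it contains an entangled set of $r$ components.

We claim that this last property is preserved by our moves. Let $G$ and $G'$ be admissible links related by one of them in a ball $B$, and let $K_1,\ldots,K_r$ be entangled in $G$. At most $k$ components of $G$ meet $B$, so two of the $K_i$ are disjoint from $B$. By (a), none of the $K_i$ is contained in $B$.

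By the definition of a local move, surgery along the components of $G$ contained in $B$ and surgery along the components of $G'$ contained in $B$ give diffeomorphic homology spheres, and the diffeomorphism matches the remaining components of $G$ with those of $G'$. In particular the $K_i$ correspond to $r$ components of $G'$. Applying (b) to both $G$ and $G'$, we see that these components are entangled. This proves the claim.

Every link reached from $L'$ through admissible links therefore has at least $r$ components, and so is different from $L$.
\end{proof}

In particular, the Hoste moves with a bounded number of strands do not generate Habiro's calculus for any homology sphere, not even for $S^3$.

\end{document}
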